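\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Gk}{\overline{\Gamma}_k}
\newcommand{\vmin}{\underline{v}}
\newcommand{\vmax}{\overline{v}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}

\title{Isolated Singularities of $k$-Hessian Equations\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Ma and Zang's classification of isolated
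singularities of $k$-Hessian equations. For $1\le k<n/2$ it covers
$F_k[u]=(-u)^p$ with $1<p\le nk/(n-2k)$, including the exact logarithmic
asymptotics at the Serrin exponent. For $k=n/2$ it covers sources with
gradient--exponential growth. The main step is a reflection argument with
the barrier $|x|^{-a}$, which shows that a singular solution of the first
equation oscillates by $O(r^{-a})$ on the sphere of radius $r$, for every
$a>0$. The only regularity estimate required is proved here by a two-point
maximum principle. The classification uses no Wolff-potential estimates,
Liouville theorems, blow-up limits or phase-plane analysis.
\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper concerns the behavior at the origin of nonpositive solutions,
in a punctured ball of $\Rn$, $n\ge2$, of the equations
\begin{equation}\label{eq:LE}
	F_k[u]=(-u)^p,\qquad 1\le k<\tfrac n2,
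\end{equation}
and
\begin{equation}\label{eq:CD}
	F_k[u]=f(x,u,\nabla u),\qquad k=\tfrac n2.
\end{equation}
Ma and Zang \cite{MZ} recently classified these singularities, for
\eqref{eq:LE} up to and including the Serrin exponent $\frac{nk}{n-2k}$.
Our aim is to derive their classification, in full, from the classical
maximum principle.

Here $F_k[u]=\sigma_k(D^2u)$, where $\sigma_j(X)$ is the $j$-th elementary
symmetric function of the eigenvalues of the symmetric matrix $X$. Let
\[
\Gamma_k=\{X:\sigma_j(X)>0\text{ for }1\le j\le k\}.
\]
We use the same symbol for the corresponding set of eigenvalue vectors.
A $C^2$ function is \emph{admissible} if its Hessian lies in $\Gk$.
More generally, $\Phi^k(\Omega)$ consists of the upper semicontinuous
functions $u\not\equiv-\infty$ such that $D^2P\in\Gk$ whenever $P$ is a
quadratic polynomial and $u-P$ has a finite local maximum. Trudinger and
Wang \cite{TW1,TW2} extended $F_k$ to the convex cone $\Phi^k$ as a
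nonnegative Radon measure, the Hessian measure. It is determined locally,
equals $\sigma_k(D^2u)\,dx$ where $u$ is $C^2$, and is weakly continuous
under locally uniform convergence.

For $k=1$, the singularities of \eqref{eq:LE} were described by Brezis and
Lions \cite{BL,Lions} below the Serrin exponent and by Aviles \cite{Aviles}
at that exponent; larger exponents are treated in \cite{GS,CGS}. The
quasilinear theory begins with Serrin \cite{Serrin}. For the $p$-Laplacian
at the Serrin exponent, see Guedda and V\'eron \cite{GV} in the radial case,
and Xu and Yang \cite{XY} and Ma and Zang \cite{MZII} in general.

For Hessian equations, the proof in \cite{MZ} combines Labutin's
Wolff-potential estimates \cite{Labutin}, a Liouville theorem of Phuc and
Verbitsky \cite{PV}, Trudinger's interior estimates \cite{Trudinger}, and
the identification of blow-up limits through a B\^ocher theorem. It ends
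with a phase-plane analysis of functions of bounded variation. In a later
paper on systems \cite{MZsys}, Ma and Zang recover the logarithmic
asymptotics by following the source mass of small balls. This avoids the
phase plane, but still relies on Wolff-potential estimates, blow-up limits,
and the uniqueness of the fundamental solution in the class $\Phi^k$.

Our proof for \eqref{eq:LE} has three steps. First, the two-point method of
Ishii and Lions \cite{IL} gives a H\"older estimate, and hence a Harnack
inequality on spheres. Interior H\"older estimates for $F_k$ are due to
Trudinger \cite{Trudinger}; our version allows a puncture and a gradient
term. Two-point arguments for Hessian equations also appear in
\cite{BP,HLT,RW}, and the algebraic inequality that compensates for the
degeneracy is familiar from the gradient estimates in \cite{CW,Chen}.
Second, we compare the solution with its reflection in a hyperplane that
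misses the origin. Reflection is a classical route to symmetry and
asymptotic symmetry \cite{GNN,CGS,BB}. What makes it short here is that
$|x|^{-a}$ is a strict barrier for the difference of two solutions, so that
one application of the maximum principle gives quantitative asymptotic
radiality. Third, the solution is trapped between two radial potentials,
and their mass satisfies an asymptotic first-order equation. The use of a
slowly varying mass is the idea of \cite{MZsys}, and \cite{XY} works with
the fluxes of the spherical extrema. We apply it to the mass of an explicit
radial barrier, so that no measure theory is needed.

We now state the results, all four of which are due to Ma and Zang
\cite{MZ}. We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, and
$B_r^*=B_r\setminus\{0\}$. The first is their B\^ocher theorem. We do not
need it for the classification, but reflection proves it as well.

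\begin{theorem}\label{thm:bocher}
Let $1\le k\le\frac n2$, and let $U\in\Phi^k(\Rn\setminus\{0\})$ satisfy
$U\le0$ and $F_k[U]=0$. If $k<\frac n2$, then $U=B-A|x|^{2-\frac nk}$ with
constants $A\ge0$ and $B\le0$. If $k=\frac n2$, then $U$ is constant.
\end{theorem}

As in \cite{MZ}, the singularity is \emph{removable} if the extension
$u(0)=\limsup_{x\to0}u(x)$ belongs to $\Phi^k(B_1)$, is H\"older continuous
near the origin, and solves the equation in $B_1$ in the sense of Hessian
measures.

\begin{theorem}\label{thm:sub}
Let $1\le k<\frac n2$ and $1<p<\frac{nk}{n-2k}$, and let $u\in C^2(B_1^*)$
be a nonpositive admissible solution of \eqref{eq:LE}. Then
\[
	m=\lim_{x\to0}|x|^{\frac{n-2k}k}(-u(x))
\]
exists in $[0,\infty)$, and $m=0$ exactly when the singularity is removable.
\end{theorem}

The central result treats the endpoint.

\begin{theorem}\label{thm:serrin}
Let $1\le k<\frac n2$ and $p=\frac{nk}{n-2k}$, and let $u\in C^2(B_1^*)$
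be a nonpositive admissible solution of \eqref{eq:LE}. Then either the
singularity is removable, or
\begin{equation}\label{eq:log-limit}
	\lim_{x\to0}\Bigl(\log\frac1{|x|}\Bigr)^{\frac{n-2k}{2k^2}}
	|x|^{\frac{n-2k}k}(-u(x))
	=\left[\binom{n-1}{k-1}\frac{n-2k}{2k^2}
	\Bigl(\frac{n-2k}k\Bigr)^k\right]^{\frac{n-2k}{2k^2}}.
\end{equation}
In the second case $u\to-\infty$ and $|x|^{\frac{n-2k}k}u\to0$ at the
origin, and the singularity is not removable.
\end{theorem}

In the critical dimension the statement is as follows.

\begin{theorem}\label{thm:crit}
Let $k=\frac n2$, and let $f$ be continuous on
$B_1\times(-\infty,0]\times\Rn$ with
\begin{equation}\label{eq:growth}
	0\le f(x,s,\xi)\le C_0|\xi|^\ell e^{-\alpha s},
\end{equation}
where $C_0,\alpha>0$, $0\le\ell<n$, and $|\xi|^0=1$. If $u\in C^2(B_1^*)$
is a nonpositive admissible solution of \eqref{eq:CD}, then
\[
	m=\lim_{x\to0}\frac{-u(x)}{\log\frac1{|x|}}
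\]
exists in $[0,\infty)$, and $m=0$ exactly when the singularity is removable.
\end{theorem}

Apart from standard properties of the cone $\Gamma_k$ and of superharmonic
functions, the proofs of Theorems~\ref{thm:sub}--\ref{thm:crit} are
self-contained. Hessian measures enter them only to check that a bounded
solution meets the definition of removability. Theorem~\ref{thm:bocher}
concerns weak solutions, and for it we quote a comparison principle and a
Harnack inequality.

Section~\ref{sec:prelim} contains the comparison lemma, the H\"older
estimate and the proof of Theorem~\ref{thm:bocher}. In
Section~\ref{sec:sub} we prove the Harnack and reflection estimates and
deduce Theorem~\ref{thm:sub}. Theorems~\ref{thm:serrin} and~\ref{thm:crit}
are proved in Sections~\ref{sec:serrin} and~\ref{sec:crit}.

\section{Comparison and local estimates}\label{sec:prelim}

This section collects the tools common to all cases $1\le k\le\frac n2$.
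Throughout the paper we put
\[
	v=-u,\qquad \vmin(r)=\min_{|x|=r}v,\qquad \vmax(r)=\max_{|x|=r}v,
\]
and
\[
	\eta=\frac{n-2k}k,\qquad c_0=\frac1k\binom{n-1}{k-1},\qquad
	G(r)=\begin{cases}r^{-\eta},&k<\frac n2,\\[1mm]
	\log\frac1r,&k=\frac n2.\end{cases}
\]
A function of $r$ is identified with the corresponding function of $|x|$.
The symbols $O$, $o$ and $\sim$ refer to $r\to0$, uniformly in direction.

\subsection{Radial comparison}

We use the following standard facts \cite{Garding,CNS}. The set $\Gamma_k$
is an open convex cone containing the positive definite matrices. On it
$\sigma_k^{1/k}$ is concave and $\partial\sigma_j/\partial\lambda_i>0$ for
$1\le j\le k$, and $\sigma_k$ vanishes on its boundary. Consequently, if
$Y,Z\in\Gk$, then
\begin{equation}\label{eq:add}
	X\ge Y+Z\quad\Longrightarrow\quad X\in\Gk\ \text{ and }\
	\sigma_k(X)^{\frac1k}\ge\sigma_k(Y)^{\frac1k}+\sigma_k(Z)^{\frac1k}.
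\end{equation}
Note also that $v$ is superharmonic when $u$ is admissible.

If $h=h(r)$ is $C^2$ and $h'<0$, the eigenvalues of $D^2(-h)$ are
$(s,t,\dots,t)$ with $s=-h''$ and $t=-h'/r>0$. Since
\begin{equation}\label{eq:sigma-radial}
	\sigma_j(s,t,\dots,t)=\binom{n-1}{j-1}t^{j-1}\Bigl(s+\frac{n-j}jt\Bigr),
\end{equation}
we have
\begin{equation}\label{eq:radial}
	F_k[-h]=c_0r^{1-n}\mu',\qquad \mu=r^{n-k}(-h')^k,
\end{equation}
and $-h$ is admissible if $\mu'\ge0$. In particular, $-G$, $-r^{-a}$ for
$0<a<\eta$, and $r^\gamma$ for $\gamma>0$ are admissible, and
\begin{equation}\label{eq:powers}
	F_k[\pm G]=0,\qquad F_k[-r^{-a}]^{\frac1k}=c_ar^{-a-2},\qquad
	F_k[r^\gamma]=c_\gamma'r^{k\gamma-2k},
\end{equation}
with positive constants $c_a$ and $c'_\gamma$.

\begin{lemma}\label{lem:comparison}
Let $D\Subset B_1$ be open and
$v_1,v_2\in C^2(D\setminus\{0\})\cap C(\overline D\setminus\{0\})$.
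Suppose that $-v_2$ is admissible, $F_k[-v_1]\le F_k[-v_2]$ in
$D\setminus\{0\}$, and $v_1\le v_2$ on $\partial D\setminus\{0\}$. If
$0\in\overline D$, suppose also that $v_1-v_2\le o(G)$. Then $v_1\le v_2$
in $D\setminus\{0\}$.
\end{lemma}

\begin{proof}
Otherwise, for small $\delta>0$, the function $v_1-v_2-\delta(G+1-r^2)$ has
a positive maximum at a point of $D\setminus\{0\}$. There
$D^2(-v_1)\ge D^2(-v_2)+\delta D^2(-G)+2\delta I$, and \eqref{eq:add} gives
$F_k[-v_1]>F_k[-v_2]$.
\end{proof}

The next lemma is a form of the three-spheres theorem; compare \cite{HL}.

\begin{lemma}\label{lem:concave}
Let $u\in C^2(B_1^*)$ be nonpositive and admissible. Then
\[
	m:=\lim_{r\to0}\frac{\vmin(r)}{G(r)}
\]
exists in $[0,\infty)$, and both $\vmin$ and $\phi:=\vmin-mG$ are
nonincreasing in $r$. If $k=\frac n2$, then $\phi(r)-\phi(8r)\to0$.
\end{lemma}

\begin{proof}
On an annulus, compare $v$ with the affine function of $G$ that agrees with
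$\vmin$ on both boundary spheres. By Lemma~\ref{lem:comparison}, $\vmin$ is
a concave function of $G$. It is nonnegative on a half-line, so its slopes
decrease to a limit $m\ge0$. Thus the slopes of $\phi$ with respect to $G$
are nonnegative and tend to zero. All the assertions follow.
\end{proof}

\subsection{A two-point H\"older estimate and removability}

Although $F_k$ is degenerate, a negative second derivative in one direction
gives a gain in all the others.

\begin{lemma}\label{lem:algebra}
Let $Y\in\Gk$, let $e$ be a unit vector with $Y(e,e)\le-b<0$, and let
$\Pi=I-e\otimes e$. Then $\Pi Y\Pi-\frac bnI\in\Gk$.
\end{lemma}

\begin{proof}
By approximation we may assume $Y\in\Gamma_k$. Averaging $Y$ with its
conjugate under the reflection in $e^\perp$ shows that
$Y(e,e)\,e\otimes e+\Pi Y\Pi\in\Gamma_k$. Hence
$-b\,e\otimes e+\Pi Y\Pi\in\Gamma_k$. Let $\lambda(0)$ be the vector of its
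eigenvalues, with first entry $-b$, and put
\[
	\lambda(t)=\lambda(0)+t(1,0,\dots,0)-\tfrac tn(1,\dots,1),
	\qquad 0\le t\le b.
\]
Write $\lambda=(\lambda_1,\lambda')$ and note that $\lambda_1(t)\le0$. As
long as $\lambda(t)\in\Gamma_k$,
\[
	0<\sigma_{k-1}(\lambda)
	=\sigma_{k-1}(\lambda')+\lambda_1\sigma_{k-2}(\lambda')
	\le\sigma_{k-1}(\lambda'),
\]
where $\sigma_0=1$ and $\sigma_{-1}=0$. Therefore
\[
	\frac d{dt}\sigma_k(\lambda)
	=\sigma_{k-1}(\lambda')-\frac{n-k+1}n\,\sigma_{k-1}(\lambda)\ge0,
\]
and $\lambda(t)$ cannot reach $\partial\Gamma_k$. Finally, $\lambda(b)$ is
the vector of eigenvalues of $\Pi Y\Pi-\frac bnI$.
\end{proof}

\begin{proposition}\label{prop:holder}
Let $0\le\ell<2k$, and let $u\in C^2(B_1^*)$ be admissible, with
$\osc u\le\Lambda$ and $F_k[u]\le\Lambda(1+|\nabla u|^\ell)$. Then there is
$L=L(n,k,\ell,\Lambda)$ such that
\[
	|u(x)-u(y)|\le L|x-y|^{\frac12},\qquad x,y\in B_{1/2}^*.
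\]
\end{proposition}

\begin{proof}
After changing $\Lambda$, we may assume $\osc u\le1$ and $2k-1<\ell<2k$.
To keep away from the puncture we use
$\psi=\log\frac1r+1-r^{2k-\ell}\ge0$. By \eqref{eq:radial}, $-\psi$ is
admissible and $F_k[-\psi]\ge c|\nabla\psi|^\ell$, since
$F_k[-\psi]\ge c'r^{-\ell}$ and $|\nabla\psi|\le2/r$. Fix $z\in B_{1/2}^*$,
$L\ge4$ and $\delta>0$, and define on $B_1^*\times B_1^*$
\[
	\Psi(x,y)=(u-\delta\psi)(y)-(u+\delta\psi)(x)
	-L|x-y|^{\frac12}-16|y-z|^2.
\]
It suffices to show that $\Psi\le0$ for $L$ large and $\delta$ small; we
then take $y=z$ and let $\delta\to0$.

Where $\Psi>0$, we have $|y-z|<\frac14$, $0<|x-y|<L^{-2}$ and
$\delta\psi(x)+\delta\psi(y)<1$. So if $\Psi$ is positive somewhere, it
has an interior maximum at a pair $x\ne y$. Put $d=|x-y|$, $e=(y-x)/d$,
\[
	K=\tfrac14Ld^{-\frac32}\ge\tfrac14L^4,\qquad
	X=D^2(u+\delta\psi)(x),\qquad Y=D^2(u-\delta\psi)(y)\in\Gk.
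\]
The first-order condition in $x$ gives
\begin{equation}\label{eq:first-order}
	|\nabla(u+\delta\psi)(x)|^2=\frac{L^2}{4d}=KLd^{\frac12}\le K.
\end{equation}
If $\xi-\zeta$ is parallel to $e$, the second-order condition along
$(x+t\xi,y+t\zeta)$ reads
\[
	Y(\zeta,\zeta)-X(\xi,\xi)+K|\xi-\zeta|^2\le32|\zeta|^2.
\]
The choice $\xi=0$, $\zeta=e$ gives $Y(e,e)\le32-K$, and the choice
$\zeta=\Pi\xi$ gives $X\ge\Pi Y\Pi-32I$. By Lemma~\ref{lem:algebra},
$X-\frac K{2n}I\in\Gk$ when $L$ is large. Since
$D^2u(x)=X+\delta D^2(-\psi)(x)$, we obtain from \eqref{eq:add} and
\eqref{eq:first-order}
\[
	\Bigl(\frac K{2n}\Bigr)^k+c\,\delta^k|\nabla\psi(x)|^\ell
	\le F_k[u](x)
	\le\Lambda\bigl(1+2^\ell K^{\frac\ell2}
	+2^\ell\delta^\ell|\nabla\psi(x)|^\ell\bigr).
\]
As $k<\ell<2k$, this is impossible for $L$ large and $\delta$ small.
\end{proof}

\begin{corollary}\label{cor:removable}
In Theorems~\ref{thm:sub}--\ref{thm:crit}, the singularity is removable if
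and only if $u$ is bounded near the origin.
\end{corollary}

\begin{proof}
Necessity is clear. If $u$ is bounded, Proposition~\ref{prop:holder},
rescaled to a small ball, extends it as a $C^{0,1/2}$ function. Suppose that
$u-P$ has a local maximum at $0$, with $P$ quadratic, and let
$\varepsilon>0$. For small $\delta>0$, the function
$u-P-\varepsilon r^2-\delta G$ has a local maximum at a point other than
$0$, so $D^2P+2\varepsilon I\in\Gk$ by \eqref{eq:add}. Thus
$u\in\Phi^k(B_1)$.

It remains to see that $M=F_k[u](\{0\})$ vanishes. The functions
$u(tx)-u(0)$ tend to zero uniformly in $B_1$ as $t\to0$, and their Hessian
measures give mass $t^{2k-n}M\ge M$ to the origin. Weak continuity forces
$M=0$.
\end{proof}

We shall apply Proposition~\ref{prop:holder} around points chosen by the
usual selection device (cf.\ \cite{PQS}). Let $\tau>0$, $|x_0|=r<\frac18$
and $v(x_0)>0$. Let $y$ maximize $(\frac r2-|y-x_0|)^\tau v(y)$ over
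$\overline B(x_0,\frac r2)$, and set $d=\frac r2-|y-x_0|$ and $V=v(y)$.
Then $\frac r2\le|y|\le\frac{3r}2$, and
\begin{equation}\label{eq:selection}
	V\ge v(x_0),\qquad d^\tau V\ge\bigl(\tfrac r2\bigr)^\tau v(x_0),\qquad
	v\le2^\tau V\ \text{ in }B(y,\tfrac d2).
\end{equation}

\subsection{Reflection and the global B\^ocher theorem}

For a unit vector $\nu$ and $0<\lambda<R$, let
\begin{equation}\label{eq:cap}
	\Sigma=\{x\in B_R:x\cdot\nu>\lambda\},\qquad
	x^*=x-2(x\cdot\nu-\lambda)\nu.
\end{equation}
Then $0\notin\overline\Sigma$, and $|x^*|\le|x|$ on $\overline\Sigma$. If
$x\ne y$, $|x|=|y|<R$ and $\nu=\frac{x-y}{|x-y|}$, then $x\in\Sigma$ for
small $\lambda$, and $x^*\to y$ as $\lambda\to0$.

The rest of this subsection is not used later. It relies on two facts about
weak solutions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Omega$ is bounded, $U_1,U_2\in\Phi^k(\Omega)\cap C(\overline\Omega)$,
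$F_k[U_1]\ge F_k[U_2]$, and $U_1\le U_2$ on $\partial\Omega$, then
$U_1\le U_2$ in $\Omega$ \cite[Theorem~3.1]{TW1}.
\item If $U\in\Phi^k(B(x,3\rho))$, $U\le0$ and $F_k[U]=0$, then
$-U(x)\le C(n,k)\inf_{B(x,\rho)}(-U)$. This is \cite[Theorem~2.1]{Labutin}
for the zero measure.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:bocher}]
By (b), $U$ is finite. Applying (b) to $U-\sup_{B(x_0,4\rho)}U$ at points
of $B(x_0,\rho)$, and letting $\rho\to0$, shows that $U$ is continuous at
each $x_0\ne0$. Put $B=\sup U$ and, in this proof, $v=B-U$. Since $v$ is
nonnegative and superharmonic, $\vmin(r)$ is nonincreasing, and so tends to
$\inf v=0$ as $r\to\infty$. By (b) and a chain of balls,
$\vmax\le C\vmin$. Hence $v\to0$ at infinity.

For $\varepsilon>0$, the inequality
\[
	v(x)\le v(x^*)+\vmax(R)+\varepsilon\bigl(G(|x^*|)-G(R)\bigr)
\]
holds on $\partial\Sigma$, and wherever $|x^*|$ is small. The negative of
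the right-hand side is in $\Phi^k$, so by (a) it holds at all $x\in\Sigma$
with $x^*\ne0$. Letting $\varepsilon\to0$, $R\to\infty$ and $\lambda\to0$
in turn, we find that $v$ is radial. By (a) again, on each annulus $v$
coincides with the function $b_0+b_1G$, $b_1\ge0$, having the same boundary
values. Thus $v=b_0+b_1G$ everywhere, and the decay at infinity gives the
theorem.
\end{proof}

\section{The sub-Serrin range}\label{sec:sub}

In this section $k<\frac n2$, and $u\in C^2(B_1^*)$ is a nonpositive
admissible solution of \eqref{eq:LE} with
\[
	1<p\le q:=\frac n\eta=\frac{nk}{n-2k}.
\]
The endpoint $p=q$ is allowed until the last subsection. We may assume
$u\not\equiv0$. Then $v>0$ by the strong maximum principle, and
$v\ge\vmin(\frac12)>0$ in $B^*_{1/2}$ by Lemma~\ref{lem:concave}. The number
$m$ is the one in that lemma. We shall often use $q-k=2k/\eta$.

\subsection{Radial potentials}

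For a positive continuous function $g$ on $(0,\frac12]$, define
\[
	\mu_g(r)=\frac1{c_0}\int_0^rg(t)\,t^{n-1}\,dt,\qquad
	W_g(r)=\int_r^{1/2}\mu_g(t)^{\frac1k}\,t^{-\eta-1}\,dt.
\]
If $\mu_g$ is finite, then $W_g$ is $C^2$ and $W_g=o(G)$. Moreover, by
\eqref{eq:radial}, $-W_g$ is admissible and $F_k[-W_g]=g$.

\begin{lemma}\label{lem:potential}
The following statements hold in $B^*_{1/2}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v^p\ge g$, then $\mu_g$ is finite and $v\ge W_g$.
\item If $v^p\le g$, $\mu_g$ is finite and $v=o(G)$, then
$v\le\vmax(\frac12)+W_g$.
\end{enumerate}
In particular, $m=0$ when $p=q$.
\end{lemma}

\begin{proof}
Part (ii) is an instance of Lemma~\ref{lem:comparison}. For (i), that lemma
gives $v\ge W_{\min\{g,j\}}$, and we let $j\to\infty$. If $p=q$, then (i)
with $g=\vmin^q$ shows that $\int_0^{1/2}(t^\eta\vmin(t))^q\,\frac{dt}t$ is
finite, so $m=0$.
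\end{proof}

\begin{lemma}\label{lem:bounded}
If $v=o(G)$ and $v^p=O(r^{-b})$ for some $b<n$, then $v$ is bounded near
the origin. This applies whenever $v=O(r^{-a})$ with $0<a<\eta$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:potential}(ii) gives $v\le C+C\int_r^{1/2}t^{1-b/k}\,dt$.
If $b<2k$, we are done. Otherwise, since $p\le q$, we have
$v^p=O(r^{-b'})$ for every
\[
	b'>q\Bigl(\frac bk-2\Bigr)=n-\frac qk(n-b).
\]
As $q>k$, finitely many repetitions bring the exponent below $2k$.
\end{proof}

\subsection{A Harnack inequality on spheres}

A large value of $v$ persists on a small ball, and the fundamental solution
centered there carries it to the whole sphere. Lower bounds of this kind
are used for quasilinear equations in \cite{SZ}.

\begin{proposition}\label{prop:harnack}
We have $\vmax(r)\le C\vmin(r)$ for all small $r$. Consequently, either the
singularity is removable or $v\to\infty$ at the origin. Moreover,
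\begin{equation}\label{eq:small}
	|x|^2v(x)^{\frac pk-1}\to0\qquad\text{as }x\to0.
\end{equation}
\end{proposition}

\begin{proof}
Let $|x_0|=r<\frac18$, choose $y,d,V$ as in \eqref{eq:selection} with
$\tau=\eta$, and put
\[
	\rho=\min\Bigl\{\frac d2,\ V^{-\frac{p-k}{2k}}\Bigr\},\qquad
	\widetilde u(\xi)=\frac{u(y+\rho\xi)}V.
\]
In $B_1$ we have $-2^\eta\le\widetilde u\le0$ and
$F_k[\widetilde u]\le2^{\eta p}$. By Proposition~\ref{prop:holder}, there
is $\theta=\theta(n,k,p)\in(0,\frac12)$ such that $v\ge\frac V2$ on
$\overline B(y,\theta\rho)$. Lemma~\ref{lem:comparison} then gives
\[
	v(x)\ge\frac V2(\theta\rho)^\eta\bigl(|x-y|^{-\eta}-2^\eta\bigr),
	\qquad \theta\rho<|x-y|<\tfrac12,\quad x\ne0.
\]
On the sphere $|x|=r$ we have $|x-y|\le\frac{5r}2<\frac13$. Hence
\begin{equation}\label{eq:key}
	V\rho^\eta\le Cr^\eta\vmin(r).
\end{equation}
If $\rho=\frac d2$, then \eqref{eq:selection} and \eqref{eq:key} give
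$v(x_0)\le C\vmin(r)$. Otherwise the left-hand side of \eqref{eq:key} is
$V^{\frac{q-p}{q-k}}$, while the right-hand side tends to $Cm$. For $p=q$
this cannot happen when $r$ is small, because $m=0$. For $p<q$ it gives
$v(x_0)\le V\le C'\le C''\vmin(r)$. This proves the inequality.

The dichotomy follows from the monotonicity of $\vmin$ and
Corollary~\ref{cor:removable}. Finally, \eqref{eq:small} holds for $p\le k$
because $v$ is bounded below, for $k<p<q$ because $v=O(G)$, and for $p=q$
because $v=o(G)$.
\end{proof}

\subsection{Asymptotic radiality by reflection}

Given $0<a<\eta$, we use \eqref{eq:small} to fix $R=R(a)<\frac12$ such that
\begin{equation}\label{eq:R}
	\frac qk\,v^{\frac pk-1}<\frac{c_a}{|x|^2}\qquad\text{in }B_R^*,
\end{equation}
with $c_a$ as in \eqref{eq:powers}.

\begin{proposition}\label{prop:reflection}
Suppose that $v\to\infty$ at the origin, and let $0<a<\eta$. Then
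\[
	\vmax(r)-\vmin(r)\le\vmax(R)\Bigl(\frac Rr\Bigr)^a,\qquad 0<r<R.
\]
\end{proposition}

\begin{proof}
With the notation \eqref{eq:cap}, let
\[
	T=\max_{x\in\overline\Sigma}\,|x|^a\bigl(v(x)-v(x^*)\bigr).
\]
The maximum is attained, since the expression tends to $-\infty$ as
$x^*\to0$. On $\partial\Sigma$ the expression is at most $R^a\vmax(R)$.
Suppose that $T>R^a\vmax(R)$. Then $v(x)-v(x^*)-T|x|^{-a}$ has an interior
maximum, equal to zero, at a point $x$ with $x^*\ne0$. The reflected
function $u^*(x)=u(x^*)$ is also an admissible solution of \eqref{eq:LE},
and at this point $D^2u\ge D^2u^*+TD^2(-r^{-a})$. By \eqref{eq:add} and
\eqref{eq:powers},
\[
	v(x)^{\frac pk}-v(x^*)^{\frac pk}\ge Tc_a|x|^{-a-2}.
\]
On the other hand, $0<v(x^*)<v(x)$ and $\max\{1,\frac pk\}\le\frac qk$, so
\[
	v(x)^{\frac pk}-v(x^*)^{\frac pk}
	\le\frac qk\,v(x)^{\frac pk-1}\bigl(v(x)-v(x^*)\bigr)
	=\frac qk\,v(x)^{\frac pk-1}\,T|x|^{-a}.
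\]
This contradicts \eqref{eq:R}. Thus $T\le R^a\vmax(R)$ for all $\nu$ and
$\lambda$. Letting $\lambda\to0$ gives
$v(x)-v(y)\le R^a\vmax(R)|x|^{-a}$ whenever $0<|x|=|y|<R$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
If the singularity is removable, the limit is zero. Otherwise
$v\to\infty$, and Proposition~\ref{prop:reflection} gives $v/G\to m$. If
$m$ were zero, we would have $v=o(G)$ and $v^p=O(r^{-\eta p})$ with
$\eta p<n$, and Lemma~\ref{lem:bounded} would make $v$ bounded. Hence $m>0$.
\end{proof}

\section{The Serrin critical exponent}\label{sec:serrin}

We keep the notation of Section~\ref{sec:sub}, take $p=q$, and assume that
the singularity is not removable. By Lemma~\ref{lem:potential} and
Proposition~\ref{prop:harnack}, $v\to\infty$ and $v=o(G)$. We first show
that $v$ grows faster than every smaller power, and then read off the exact
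rate from a radial potential.

\begin{lemma}\label{lem:monotone}
For each $0<a<\eta$, the function $r^a\vmax(r)$ is nonincreasing for small
$r$. Moreover, $\vmax\sim\vmin$.
\end{lemma}

\begin{proof}
Let $R=R(a)$. If $|x|^av$ had a local maximum $T$ at a point of $B_R^*$,
then $D^2u\ge TD^2(-r^{-a})$ there, and so $v^{q/k}\ge c_a|x|^{-2}v$,
contrary to \eqref{eq:R}. Hence $M(r)=r^a\vmax(r)$ satisfies
\[
	M(r)\le\max\{M(t),M(R)\},\qquad 0<t<r<R.
\]
By Lemma~\ref{lem:bounded}, $M$ is unbounded, so $M(r_0)>M(R)$ for some
$r_0<R$. The inequality first gives $M>M(R)$ on $(0,r_0]$, and then
$M(r)\le M(t)$ for $t<r\le r_0$.

In particular $\vmax\ge cr^{-2\eta/3}$ near the origin, whereas
$\vmax-\vmin=O(r^{-\eta/3})$ by Proposition~\ref{prop:reflection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serrin}]
Put
\[
	w=r^\eta\vmax,\qquad \mu=\mu_{\vmax^q},\qquad W=W_{\vmax^q},
	\qquad \beta=q-k=\frac{2k^2}{n-2k}.
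\]
By Lemmas~\ref{lem:potential} and~\ref{lem:monotone}, $\mu$ is finite,
$\mu\sim\mu_{\vmin^q}$, and
\[
	W_{\vmin^q}\le v\le\vmax(\tfrac12)+W.
\]
Thus $W\to\infty$. It follows that $W_{\vmin^q}\sim W$, and so $v\sim W$.

Since $\eta q=n$, we have
\begin{equation}\label{eq:mass}
	c_0\mu(r)=\int_0^rw(t)^q\,\frac{dt}t,\qquad c_0\,r\mu'=w^q.
\end{equation}
For $0<a<\eta$ and small $r$, Lemma~\ref{lem:monotone} gives
$w(t)\ge(t/r)^{\eta-a}w(r)$ for $t<r$. Inserting this in \eqref{eq:mass},
we get $r\mu'/\mu\le q(\eta-a)$. As $a$ is arbitrary, $r\mu'/\mu\to0$.
Therefore
\[
	\frac{(\mu^{1/k}r^{-\eta})'}{W'}=\eta-\frac{r\mu'}{k\mu}\to\eta,
\]
and l'H\^opital's rule gives $\mu^{1/k}r^{-\eta}\sim\eta W$, that is,
$\mu^{1/k}\sim\eta w$. Now \eqref{eq:mass} yields
\[
	-r\frac d{dr}\mu^{-\frac\beta k}
	=\frac\beta{kc_0}\,\frac{w^q}{\mu^{q/k}}
	\to\frac\beta{kc_0\eta^q}.
\]
Integrating, we conclude that
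\[
	w^{-\beta}\sim\eta^\beta\mu^{-\frac\beta k}
	\sim\frac\beta{kc_0\eta^k}\log\frac1r.
\]
Since $kc_0=\binom{n-1}{k-1}$ and $v\sim\vmax$, this is
\eqref{eq:log-limit}. Conversely, \eqref{eq:log-limit} makes $u$ unbounded,
so the two alternatives exclude each other.
\end{proof}

\section{The critical dimension}\label{sec:crit}

Let $k=\frac n2$, so that $G=\log\frac1r$, and let $u$ be as in
Theorem~\ref{thm:crit}. We take $m$ and $\phi$ from
Lemma~\ref{lem:concave}. The source need not be invariant under
reflections, and a Hopf barrier takes the place of
Proposition~\ref{prop:reflection}. For $x\ne0$ and $e=x/|x|$, define
\[
	\mathcal Ph=\tr\bigl(A(x)D^2h\bigr),\qquad
	A(x)=e\otimes e+\frac1{n-1}(I-e\otimes e).
\]
Up to a positive factor, this is the linearization of $F_k$ at $-G$.

\begin{lemma}\label{lem:linear}
We have $\mathcal Pv\le0$, $\mathcal PG=0$, and
$\mathcal P|x-y|^{-2n}>0$ for $x\ne0,y$.
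\end{lemma}

\begin{proof}
Average $X\in\Gamma_k$ over the orthogonal maps fixing $e$. The result lies
in $\Gamma_k$ and has eigenvalues $(s,t,\dots,t)$ with $s+t=\tr(AX)$. By
\eqref{eq:sigma-radial}, $t^{k-1}(s+t)>0$, and $t^{k-1}>0$ because
$\partial\sigma_k/\partial\lambda_1>0$. Hence $\tr(AX)\ge0$ on $\Gk$, which
gives $\mathcal Pv\le0$. Next, $\mathcal PG=G''+G'/r=0$. Finally, $\tr A=2$
and $A\ge\frac1{n-1}I$, so
$\mathcal P|x-y|^{-2n}\ge2n\bigl(\frac{2n+2}{n-1}-2\bigr)|x-y|^{-2n-2}$.
\end{proof}

\begin{proposition}\label{prop:crit-limit}
We have $v/G\to m$.
\end{proposition}

\begin{proof}
Since $\vmin/G\to m$, the contrary would give $\kappa>0$ and points $x_0$
arbitrarily near the origin with $v(x_0)\ge(m+\kappa)G(r)$, $r=|x_0|$. Put
\[
	H=v-mG-\phi(8r).
\]
By Lemma~\ref{lem:concave},
\begin{equation}\label{eq:H}
	H\ge0\ \text{ in }B_{8r}^*,\qquad
	\min_{|x|=r}H=\phi(r)-\phi(8r)\to0.
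\end{equation}
We shall bound this minimum from below. Fix
$\varepsilon=\frac\kappa{3(m+\kappa)}$ and
$N>\max\{\frac1\kappa,\frac{2\alpha}{n-\ell}\}$. Then fix
$\sigma\in(0,\frac18)$ so small that
\[
	c_1:=\frac\varepsilon N\log2-m\log\frac{1+4\sigma}{1-2\sigma}>0.
\]
In what follows $r$ is sufficiently small.

\medskip
\noindent\textbf{Step 1: a small ball on which $v$ is large.}
Choose $y,d,V$ as in \eqref{eq:selection} with $\tau=1$. Then
$V\ge(m+\kappa)G(r)\to\infty$ and $d\ge r/V\ge e^{-V/\kappa}/V$. Hence
$\rho=e^{-NV}$ satisfies $\rho/d\to0$. The function
$\widetilde u(\xi)=u(y+\rho\xi)/V$ takes values in $[-2,0]$ on $B_1$, and
by \eqref{eq:growth}
\[
	F_k[\widetilde u]
	\le C_0V^{\ell-k}\rho^{n-\ell}e^{2\alpha V}|\nabla\widetilde u|^\ell
	\le|\nabla\widetilde u|^\ell.
\]
Proposition~\ref{prop:holder} gives $\theta\in(0,\frac12)$, independent of
$r$, such that $v\ge(1-\varepsilon)V$ on $\overline B(y,\theta\rho)$.

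\medskip
\noindent\textbf{Step 2: a ball of radius comparable to $r$.}
By \eqref{eq:H}, on $\overline B(y,2\sigma r)$ we have
\[
	v\ge b:=mG(|y|+2\sigma r)+\phi(8r).
\]
Here $b=(m+o(1))G(r)\le(1-2\varepsilon)V$. Consider the function
\[
	b+\frac\varepsilon N\log\frac{2\sigma r}{|x-y|},\qquad
	\theta\rho\le|x-y|\le2\sigma r.
\]
It equals $b$ on the outer sphere. On the inner sphere it is at most
$b+\varepsilon V\le(1-\varepsilon)V$, once $2\sigma r\le\theta$. By
Lemma~\ref{lem:comparison} it lies below $v$. Thus
$v\ge b+\frac\varepsilon N\log2$ on $\partial B(y,\sigma r)$, and by the
minimum principle also inside. Since $|y|\ge\frac r2$, this gives
$H\ge c_1$ on $\overline B(y,\sigma r)$.

\medskip
\noindent\textbf{Step 3: the whole sphere.}
Let
\[
	h(x)=c_1(\sigma r)^{2n}\bigl(|x-y|^{-2n}-(4r)^{-2n}\bigr),\qquad
	D=\{\sigma r<|x-y|<4r\}\Subset B_{8r}.
\]
For $\delta>0$, the function $H+\delta G-h$ is nonnegative on $\partial D$
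and tends to $+\infty$ at the origin. By Lemma~\ref{lem:linear} it has no
local minimum in $D\setminus\{0\}$. Letting $\delta\to0$, we obtain
$H\ge h$ there. Every point with $|x|=r$ satisfies $|x-y|\le3r$, so
\[
	\min_{|x|=r}H\ge c_1\sigma^{2n}(3^{-2n}-4^{-2n}).
\]
This contradicts \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The limit exists by Proposition~\ref{prop:crit-limit}, and it is zero if
the singularity is removable. Conversely, let $m=0$, and fix
$\gamma\in(0,1)$ with $(k+1)\gamma<n-\ell$. Since $v=o(G)$, there is
$R<1$ such that
\[
	e^{\alpha v}\le r^{-\gamma}\quad\text{and}\quad
	2^\ell C_0r^{-\ell-\gamma}<c'_\gamma r^{k\gamma-n}
	\qquad\text{in }B_R^*.
\]
Let $0<\delta<1$. At a local maximum of $v-\delta G+r^\gamma$ in $B_R^*$
we would have $|\nabla u|\le2/r$ and
$D^2u\ge\delta D^2(-G)+D^2r^\gamma$. Then \eqref{eq:add},
\eqref{eq:powers} and \eqref{eq:growth} would give
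\[
	c'_\gamma r^{k\gamma-n}\le F_k[u]\le2^\ell C_0r^{-\ell-\gamma},
\]
which is false. As $v-\delta G\to-\infty$ at the origin, it follows that
$v\le\vmax(R)+1+\delta G$ in $B_R^*$. Letting $\delta\to0$ shows that $v$
is bounded, and Corollary~\ref{cor:removable} completes the proof.
\end{proof}

\end{document}
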